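\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\name}{\texttt{SelfAudit}}

\title{Costly Monitoring without Sunspots or Communication:\\ A Folk Theorem via Self-Enforcing Audits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discounted repeated games in which a player must pay to see an opponent's action, and nobody can tell whether he paid. The known folk theorems for general games of this kind give the players cheap talk or a public randomization device. We show that neither is needed. In every finite game, with any positive observation costs, each interior feasible and individually rational payoff is a sequential equilibrium payoff once the discount factor $\delta$ is close to one. The players may also receive free private signals of full support, which can be uninformative or arbitrarily correlated. The equilibrium uses $O(\log\frac1{1-\delta})$ discounted periods of observation, and it tolerates costs that grow almost as fast as $\frac1{1-\delta}$. Both bounds are optimal up to a logarithmic factor. The construction carries the audit-and-flag method of Dai, Blanchard and Jaillet from a committed planner to auditors who cannot commit. Its new component is an \emph{exam} that checks whether a player has observed what he should. No examiner can make the answer predictable, so the next exam can in turn check that the answer was observed.
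\end{abstract}

\section{Introduction}

Consider a group of firms that want to keep a long-term agreement. If they see one another's actions, the folk theorem says that patience is enough \citep{FM86}. Often, however, a firm learns what a rival did only by commissioning an investigation. The investigation is expensive, and the rival does not know that it took place.

This small change breaks the usual constructions. A player who expects compliance gains nothing by checking it, and a player who is not checked has no reason to comply. The others could verify that he checked, but their verification is just as costly and just as secret.

Two general folk theorems get past this regress, each with an outside instrument. \citet{BK03} let the players make public announcements that everyone hears for free. \citet{MMS08} remove the announcements and rely on public randomization (sunspots), including a draw that arrives after actions are chosen and tells everyone when to observe. In both cases some information is free and common to all players. Without such an instrument, the results we know of restrict the game, the size of the costs, or the numbers of players and actions (Section~\ref{sec:related}). To our knowledge, the following question has remained open even for the prisoner's dilemma.

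\begin{center}
\textbf{\textit{(Q): Does the folk theorem hold for arbitrary observation costs when the players have neither communication nor public randomization?}}
\end{center}

We answer yes. Our starting point is the work of \citet{DBJ25} on allocation without money. Their planner audits at random, with a probability inversely proportional to the future payoff at stake, and collects one-bit flags that the agents are willing to send honestly. Their analysis forbids the inconvenient deviations in an auxiliary game and then shows that the prohibition does not bind. We follow the same route. The difficulty is that their planner commits to auditing and reads flags for free. Our players must want to pay for every audit and for every flag that they read.

\subsection{Setup: Repeated Games with Secret and Costly Observation}

There are $N\ge2$ players who repeat a finite game with discount factor $\delta$. In each period, each player acts, receives a free private signal, and may pay to see the current actions of any opponents he chooses. These purchases are private. Past actions cannot be bought, and there is no other source of information.

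\subsection{Our Contributions}

\begin{itemize}
\item \textbf{A Folk Theorem without Outside Instruments.} Theorem~\ref{thm:main} attains every interior feasible payoff above the mixed minmax values, exactly and net of observation costs, in sequential equilibrium. It covers any number of players, and two actions per player suffice.
\item \textbf{Self-Enforcing Audits.} We design an exam that makes it unprofitable to skip a required observation (Section~\ref{sec:exam}). An optimal answer is wrong with constant probability, and the examiner cannot remove this uncertainty. The answers can therefore serve as material for later exams, which resolves the regress.
\item \textbf{Few Audits and Large Costs.} The equilibrium uses $O(\log\frac1{1-\delta})$ discounted periods of observation. It survives costs of order $1/((1-\delta)\log\frac1{1-\delta})$ (Theorem~\ref{thm:large}). Neither bound can be improved by more than a logarithmic factor (Theorem~\ref{thm:hard}).
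\end{itemize}

\section{Related Literature}\label{sec:related}

\subsection{Repeated Games with Costly Observation}

Our model follows \citet{MMS08}, with the sunspots removed. Their earlier paper \citep{MMS03} treats small costs in a class of games. \citet{Hino20} studies the prisoner's dilemma with small costs. He obtains a nearly efficient symmetric equilibrium, and a folk theorem after adding an interim public randomization device.

The closest result without outside instruments is due to \citet{FP09}. Their players can buy information about past periods. Their folk theorem needs at least three players with four actions each, or at least four players with three actions each. It therefore leaves out all two-player games and all games in which someone has two actions.

\citet{LS18} show that the folk theorem fails in a high-frequency limit of a model where a player knows when he is monitored. Secrecy of monitoring is essential to our construction. The folk theorems for private monitoring of \citet{HO06} and \citet{Sug22} need free signals that are nearly perfect or that statistically identify actions. Our free signals may carry no information.

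\subsection{Audits and Incentives under Private Monitoring}

From \citet{DBJ25} we take the architecture described above, although none of their theorems is used. Several other ingredients are classical. Testing a monitor on deliberately randomized actions appears in \citet{BK03} and \citet{Rah12}. Reports that affect only other players' payoffs come from \citet{KM98} and \citet{Com98}. Statistical reviews are due to \citet{Rad85}, and \citet{HO06} send messages through actions. Our control of continuation payoffs combines the half-space method of \citet{FL94} and \citet{FLM94} with the drift argument of \citet{Bla56}. The passage from Nash to sequential equilibrium follows the idea of \citet{Sek97}. The exam uses an unsatisfiable cycle of parity constraints, as in the chained Bell inequalities \citep{BC90}. We believe that the exam itself, and the chaining of exams, are new.

\section{Setup: Costly Observation without Outside Instruments}

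\textbf{Notation.} We write $[N]=\{1,\dots,N\}$, use $\oplus$ for addition modulo $2$, and use $\|\cdot\|$ for the Euclidean norm. The \emph{bias} of a random bit $B$ is $|\E(-1)^B|$. Asymptotic notation refers to $\delta\to1$ and is uniform over strategies and histories.

\subsection{The Repeated Game}

Player $i\in[N]$ has a finite action set $A_i$ with $|A_i|\ge2$ and a payoff function $u_i:A\to[0,1]$, where $A=\prod_iA_i$. Payoffs extend multilinearly to mixed actions. Each period $t=0,1,\dots$ has three steps.
\begin{enumerate}
\item The players simultaneously choose actions $a_t=(a_{t,i})_i$.
\item A profile of signals from finite sets is drawn from a law $\Pi(\cdot\mid a_t)$. Player $i$ sees only his own signal $s_{t,i}$.
\item Each player $i$ chooses $S_{t,i}\subseteq[N]\setminus\{i\}$, pays $c_i(S_{t,i})$, and observes $(a_{t,j})_{j\in S_{t,i}}$.
\end{enumerate}
A player learns nothing else, so any information in his realized payoff must be part of his signal. Our results and proofs also hold when Steps 2 and 3 are interchanged.

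\begin{assumption}[Costly Observation]\label{as:cost}
We have $c_i(\emptyset)=0$, and $0<c_i(S)\le c_i(S')$ whenever $\emptyset\ne S\subseteq S'$. The smallest and largest positive costs are denoted by $\underline c$ and $\bar c$.
\end{assumption}

\begin{assumption}[Noisy Free Signals]\label{as:signal}
There is $\xi>0$ such that the marginals of $\Pi$ satisfy $\Pi_i(s_i\mid a)\ge\xi$ for all $i$, $s_i$ and $a$.
\end{assumption}

Singleton signal sets give the model with no free information.

\subsection{Game-Theoretic Definitions and Objectives}

A strategy maps a player's private histories to distributions over his moves. Players randomize independently. Player $i$'s payoff is $(1-\delta)\E\sum_t\delta^t(u_i(a_t)-c_i(S_{t,i}))$. A \emph{sequential equilibrium} \citep{KW82} is a strategy profile together with beliefs under which play is optimal at every information set. The pair must be a pointwise limit of fully mixed profiles and their Bayesian beliefs.

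Let $\underline v_i=\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i})$, where the minimum is over independent mixed actions. The target payoffs and the \emph{discounted number of observations} are
\[
V^*=\{v\in\operatorname{int}\operatorname{conv}u(A):\ v_i>\underline v_i\ \ \forall i\},
\qquad
\mB=\E\sum_t\delta^t\,\1[S_{t,i}\ne\emptyset\text{ for some }i].
\]

\section{Equilibria without Sunspots or Communication}\label{sec:construction}

\subsection{Baseline: Fixed-Probability Audits Need Commitment}

Take the prisoner's dilemma with no free signals. Suppose that each player audits with probability $p$ and defects forever after seeing a defection. The future is worth about $1/(1-\delta)$, so $p$ of order $1-\delta$ deters defection. This is the calibration of \citet{DBJ25}. It is not an equilibrium here, because each auditor knows what he will find and prefers to save the cost.

One can let the audited player randomize and then ask the auditor what he saw. But the reply is an action too, and its recipient will not pay to see a reply that he can predict. We therefore need replies that reward diligence and still remain unpredictable.

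\subsection{The \name{} Profile and Main Result}

\begin{theorem}[Folk Theorem]\label{thm:main}
Let Assumptions~\ref{as:cost} and~\ref{as:signal} hold, and let $v\in V^*$. For every $\delta$ close enough to $1$, the repeated game has a sequential equilibrium with payoff $v$ and $\mB=O(\log\frac1{1-\delta})$.
\end{theorem}

\textbf{Parameters.} Fix $\eps\in(0,\frac1{10})$ such that
\begin{equation}\label{eq:eps}
v_i>\underline v_i+10\eps\quad\forall i,
\qquad
\max_a\lambda\cdot u(a)>\lambda\cdot v+10\eps\quad\text{for all unit vectors }\lambda.
\end{equation}
For an integer $k$, set
\[
m=\lceil\eps^{-2}\rceil k,\quad T=2^km,\quad \ell=C_0k,\quad L=T+k+2N+N(16\ell+1),\quad P=m+k+3N+16.
\]
We take the largest $k$ with $T(1-\delta)\le\zeta$. The constants $\zeta\le\frac14$ and $C_0\in\mathbb N$ are chosen in Section~\ref{sec:final}. As $\delta\to1$, we have $k\to\infty$, $k\le\log_2\frac1{1-\delta}$ and $T(1-\delta)\ge\zeta/4$. For $\delta$ near $1$ we also have $L\le2T$, and hence $\delta^L\ge\frac12$.

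Play proceeds in blocks $b=1,2,\dots$ of $L$ periods. Within a block, periods are numbered from $0$. We write $D=\sum_{t<T}\delta^t$ and $D'=\sum_{t<L}\delta^t$.

\textbf{Bits.} Split each $A_i$ into two nonempty classes labeled $0$ and $1$. The \emph{bit} of an action is the label of its class. To \emph{send} a bit is to play a uniformly random action of that class. The mixed action $\mu_i$ sends a uniform bit.

\textbf{Plans.} Each block follows a \emph{plan}, which specifies four things:
\begin{itemize}
\item a mixed profile $\alpha$ and at most one \emph{exempt} player, where $\alpha_i$ has full support unless $i$ is exempt;
\item for each $j$ and $i$, the probability that an \emph{audit flag} $f_{ji}$ equals $1$, which lies in $[\eps,1-\eps]$ and depends on the actions that $j$ has played and observed in the block;
\item a transfer $y\in\mathbb R^N$, which is a function of the block's \emph{record};
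\item a value $g\in\mathbb R^N$.
\end{itemize}
The record consists of the audit flags and the windows announced below. If $N=2$, it also contains each non-exempt player's actions in the opponent's window. Transfers are only bookkeeping entries. They are paid out through the choice of later plans.

\begin{definition}[\name]\label{def:profile}
The players ignore their free signals. They maintain a vector $X_b\in\mathbb R^N$, with $X_1=0$. Block $b$ uses the plan that Lemma~\ref{lem:plans} assigns to the direction $X_b/\|X_b\|$, or to a fixed direction if $X_b=0$. The block has four phases.
\begin{enumerate}
\item \textbf{Main phase} ($T$ periods). The players play $\alpha$, independently across periods. The phase is cut into consecutive windows of length $m$, numbered $w=0,\dots,2^k-1$. Each player $j$ secretly draws a window $W_j$, choosing number $w$ with probability proportional to $\delta^{mw}$. During $W_j$ he observes all non-exempt opponents.
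\item \textbf{Announcements} ($k$ periods). Each player sends the binary digits of his window's number.
\item \textbf{Flags} ($2N$ periods). Each player $j$ sends his audit flags $f_{j1},\dots,f_{jN}$ and then his \emph{ledger flags} $f'_{j1},\dots,f'_{jN}$ (Section~\ref{sec:ledger}). Flags use independent coins, and unspecified flags are uniform.
\item \textbf{Exams} ($16\ell+1$ periods each). Players $1,\dots,N$ each give an exam in turn (Section~\ref{sec:exam}). The last period of an exam is its \emph{answer period}.
\end{enumerate}
Announcement, flag and answer periods are called \emph{open}. In them, everyone observes everyone. After the block, $X_b$ is updated by \eqref{eq:update}.
\end{definition}

\subsection{Exams That Enforce Observation}\label{sec:exam}

Player $j$'s \emph{duty} in period $t$ is a set $S^*_{t,j}$ of players whom he must observe. In the window that he announces, it consists of his non-exempt opponents. In open periods, and in the last row of his own exam as described below, it consists of all his opponents. Otherwise it is empty. At most $P$ periods of a block carry a nonempty duty for $j$.

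Fix an exam given by $i$. It \emph{covers}, for player $j\neq i$, those periods $t$ among the $L$ periods before the exam in which $i\in S^*_{t,j}$. These may lie partly in the previous block. The \emph{checksum} $h_{ji}$ is the sum modulo $2$ of $i$'s bits in the covered periods. Player $i$ knows it, and so does $j$ if he did his duty.

The exam starts in period $\tau_i$ of the block. Its first $16\ell$ periods form a \emph{table} with $\ell$ rows and $16$ columns, played row by row. Column indices $p\in\{1,\dots,16\}$ are taken cyclically. Let $x_p$ be the parity of $i$'s bits in column $p$, and define the \emph{readings}
\[
r_p=x_p\oplus x_{p+1}\oplus\1[p=16].
\]
The sixteen readings sum to $1$ modulo $2$. Consequently,
\begin{equation}\label{eq:cycle}
\text{whatever the examiner plays, both $0$ and $1$ occur among }r_1,\dots,r_{16}.
\end{equation}
Let $\kappa_p=\frac1\ell\sum_t\delta^{t-\tau_i}$, summed over the periods of columns $p$ and $p+1$. Let $\bar\kappa$ be the average of the $\kappa_p$, and put
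\begin{equation}\label{eq:pi}
\pi_p=\tfrac1{16}+\tfrac18(\bar\kappa-\kappa_p),
\qquad
\Gamma=8(1-\pi_p)-\kappa_p=7.5-\bar\kappa.
\end{equation}
Since $\delta^{16\ell}\to1$, we have $\kappa_p=2-o(1)$. Thus $\pi$ is a probability vector for $\delta$ near $1$, with $\pi_p=\frac1{16}+o(1)$, and $\Gamma=5.5+o(1)$.

\begin{definition}[Exam Given by Player $i$]\label{def:exam}
Let $\nu^i_i=\mu_i$. Let $\nu^i_{-i}$ be a Nash equilibrium of the stage game among the other players when $i$ is held at $\mu_i$.
\begin{enumerate}
\item Each $j\ne i$ secretly draws a uniform column $p_j$. During the table he observes only $i$, and only in columns $p_j$ and $p_j+1$.
\item In rows $1,\dots,\ell-1$, the players play $\nu^i$, independently across periods.
\item Before the last row, $i$ independently draws uniform bits $x_1$ and $\theta$ and a column $q\sim\pi$. These determine parities $x_1,\dots,x_{16}$ through
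\begin{equation}\label{eq:plant}
r_p=\theta\oplus\1[p=q]\qquad\forall p.
\end{equation}
The system is consistent because both sides sum to $1$. In the last row, $i$ sends the bits that produce these parities and observes everyone. The others play $\mu_{-i}$.
\item In the answer period, each $j\ne i$ sends $h_{ji}\oplus r_{p_j}$, and $i$ plays $\mu_i$. Player $j$ \emph{passes} if his bit equals $h_{ji}\oplus\theta$.
\end{enumerate}
\end{definition}

The prize for passing will be about eight times the cost of observing one column. Two adjacent columns give the right answer with probability about $15/16$, provided that the checksum is known. A third column costs more than the remaining $1/16$ of the prize. The reader therefore does his duty and still accepts some risk of error. By \eqref{eq:cycle}, even a dishonest examiner cannot predict the answer.

\subsection{Ledger Flags and Continuation Payoffs}\label{sec:ledger}

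At the end of a block, each player $j$ computes a \emph{ledger entry} $Z_{ji}$ for each $i\ne j$. It is the sum of the following items, where items (iii)--(v) are included only if $j\equiv i+1\pmod N$.
\begin{enumerate}
\item[(i)] The prize $8\ell\,c_i(\{j\})\,\delta^{\tau_j}$, if $i$ passed $j$'s exam.
\item[(ii)] $-\sum_t\delta^tu_i(a_t)$, summed over the last row of $j$'s table.
\item[(iii)] $-\sum_t\delta^tu_i(a_t)$, summed over the open periods.
\item[(iv)] $-8\sum_t\delta^tu_i(a_{t,i},\nu_t)$, summed over the two columns of $i$'s table that $j$ observed. Here $\nu_t$ is $\mu_{-i}$ in the last row and $\nu^i_{-i}$ in the other rows.
\item[(v)] The reimbursement $\sum_{t<L}\delta^tc_i(S^*_{t,i})$.
\end{enumerate}
We always have $|Z_{ji}|\le\bar Z:=(1+\bar c)(16\ell+P)$. In the \emph{next} block, $j$ sets $f'_{ji}=1$ with probability $\frac12+Z_{ji}/(4\bar Z)$. In the first block, the ledger flags are uniform.

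Let $Z_{b,i}=\sum_{j\ne i}Z_{ji}$ be the total for block $b$, with $Z_{0,i}=0$. Let $\hat Z_{b,i}=\bar Z\sum_{j\ne i}(4f'_{ji}-2)$, computed from the flags of block $b$. Then $\E\hat Z_{b,i}=\E Z_{b-1,i}$ whenever the opponents of $i$ comply. Define the constants
\[
G_i=\sum_{j\ne i}\Big(\delta^{\tau_j}\ell\,c_i(\{j\})\,\Gamma+u_i(\nu^j)\sum_{t=\tau_j}^{\tau_j+16(\ell-1)-1}\delta^t\Big).
\]
With $y_b$ and $g_b$ the transfer and the value of block $b$, the update is
\begin{equation}\label{eq:update}
X_{b+1}=\delta^{-L}(X_b+\Delta_b),
\qquad
\Delta_b=D(y_b-g_b)+\delta^{-L}\hat Z_b-G+D'v.
\end{equation}

\section{Analysis: Reduction to an Auxiliary Game}

\subsection{Challenge: No Free Common Information}

A player who skips an observation may lose track of the play, so we cannot appeal to a public history. We instead bound the payoff of an arbitrary deviation directly.

Throughout this section and Appendices~\ref{app:plans} and~\ref{app:exam}, one player $d$ uses an arbitrary strategy and the others follow \name. The others all know the record and the ledger flags of each block, whatever $d$ does. Hence they agree on $X_b$ and on the plan. We tell $d$ this plan at the start of each block. Doing so can only help him, and it tells him nothing new if he complies. His \emph{view} is his private history together with the plans revealed so far.

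\subsection{Defining the Auxiliary Game}

\begin{definition}[Auxiliary Game]
The auxiliary game of a plan consists of the main phase, the announcements and the audit flags. Observation is free, and player $i$ receives $\bar u_i+y_i$, where $\bar u_i=\frac1D\sum_{t<T}\delta^tu_i(a_t)$.
\end{definition}

\begin{lemma}[Equilibria of the Auxiliary Game]\label{lem:plans}
For $\delta$ near $1$ there is a finite list of plans and a constant $C\ge1$ with the following properties. The constant $C$ and the profiles $\alpha$ in the list depend only on $u$, $v$ and $\eps$.
\begin{enumerate}
\item[(a)] Under each plan, $\E[\bar u_d+y_d]\le g_d$ for every behavior of $d$, with equality if $d$ complies.
\item[(b)] Each unit vector $\lambda$ can be assigned a plan such that, for every record,
\[
\lambda\cdot(y-g+v)\le-\eps\qquad\text{and}\qquad\|y-g+v\|\le C.
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:plans}. Its idea is to weight an audited action by the inverse of its audit probability, so that the transfer cancels any gain from deviating. With three or more players, someone other than the auditor balances the transfer. With two players, the audited player's flag makes the auditor indifferent among windows.

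\subsection{Skipping an Observation Is Unprofitable}

Fix an exam given by some $i\ne d$. We say that $d$ has \emph{lapsed} if he failed to observe $i$ in a period that this exam covers for him. His \emph{score} is
\[
\Phi=8\cdot\1[d\text{ passes}]-\frac1\ell\sum_{t\in\text{table}}\delta^{t-\tau_i}\,\1[i\in S_{t,d}].
\]

\begin{lemma}[Exams Enforce Duties]\label{lem:exam}
There is $\rho\in(0,\frac14]$, depending only on $u$, $v$, $\eps$ and $\xi$, such that for $\delta$ near $1$ and every strategy of $d$,
\[
\E\big[\Phi+\rho\,\1[d\text{ has lapsed}]\big]\le\Gamma.
\]
If $d$ complies, he never lapses and $\E\Phi=\Gamma$.
\end{lemma}

The proof is in Appendix~\ref{app:exam}. It shows that one missed observation leaves constant uncertainty about the checksum, and then compares all ways of reading the table.

\subsection{Establishing the Equilibrium (Proving Theorem~\ref{thm:main})}\label{sec:final}

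We use one more lemma, proved in Appendix~\ref{app:seq}.

\begin{lemma}[From Nash to Sequential Equilibrium]\label{lem:seq}
If \name{} is a Nash equilibrium, then some sequential equilibrium induces the same distribution over plays.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=8C^2/\eps$ and $\zeta=C^2/M^2$. Since $P=O(k)$, we can choose $C_0$ such that
\begin{equation}\label{eq:ell}
\rho\,\ell\,\underline c\ge2P\bar c\qquad\text{for all }k\ge1.
\end{equation}
There is no circularity, because $C$ and $\rho$ depend on neither $\zeta$ nor $C_0$. Now take $\delta$ near $1$.

\textbf{Step 1: $X_b$ is bounded.} Since $D\ge T/2$ and $D'-D\le L-T=O(k)$,
\begin{equation}\label{eq:err}
\big\|\Delta_b/D-(y_b-g_b+v)\big\|=O\big((1+\bar c)k/T\big)\le\eps/2.
\end{equation}
Suppose that $x:=\|X_b\|/D\le M$. Lemma~\ref{lem:plans}(b) and \eqref{eq:err} give
\[
\|X_b+\Delta_b\|^2/D^2\le x^2-\eps x+4C^2\le M^2-4C^2.
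\]
The second inequality holds at $x=0$ and $x=M$, and hence on $[0,M]$ by convexity. Also $\delta^{2L}\ge1-4\zeta=1-4C^2/M^2$. Therefore $\|X_{b+1}\|\le MD$, and by induction $X_b$ is bounded on every play. Unrolling \eqref{eq:update} yields
\begin{equation}\label{eq:tele}
\sum_{b\ge1}\delta^{(b-1)L}\Delta_b=\lim_{B\to\infty}\delta^{BL}X_{B+1}=0.
\end{equation}

\textbf{Step 2: Reduction to the auxiliary game.} For a bounded sequence $(Y_b)$, write $\langle Y_b\rangle=\E\sum_b\delta^{(b-1)L}Y_b$. Let $U_b=\sum_{t<L}\delta^t(u_d(a_t)-c_d(S_{t,d}))$ be $d$'s payoff in block $b$, and let $\bar u_{b,d}$ be the value of $\bar u_d$ in that block. We claim that
\begin{equation}\label{eq:reduce}
\langle U_b+Z_{b,d}\rangle\le\langle D\bar u_{b,d}+G_d\rangle,
\quad\text{with equality if $d$ complies.}
\end{equation}

We first account for stage payoffs.
\begin{itemize}
\item Those of the main phase sum to $D\bar u_{b,d}$.
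\item Items (ii) and (iii) cancel those of the last rows of opponents' tables and of the open periods.
\item In $d$'s own table, the others play $\nu_t$ independently of the past. Player $d+1$ observes each column with probability $1/8$, independently of the actions in the table. So item (iv) cancels these payoffs in expectation.
\item In the first $\ell-1$ rows of the table of $j\ne d$, the others play $\nu^j_{-d}$ independently of the past. The expected stage payoff is at most $u_d(\nu^j)$, with equality if $d$ complies. This gives the second term of $G_d$.
\end{itemize}

It remains to account for observation costs, reimbursements and prizes. By Assumption~\ref{as:cost}, the prize from $j$ minus the costs paid during $j$'s table is at most $\delta^{\tau_j}\ell\,c_d(\{j\})\Phi$. Player $d$ has no duties during these tables. In any other period, the reimbursement minus the cost is at most $\bar c\,\1[S^*_{t,d}\not\subseteq S_{t,d}]$ before discounting.

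If this indicator is $1$, pick $j\in S^*_{t,d}\setminus S_{t,d}$ and charge the period to $j$'s next exam. Player $d$ has lapsed for that exam. Each exam is charged at most $P$ periods, all among the $L$ periods before it, and $\delta^{-L}\le2$. So the total attributed to an exam, discounted to the start of its block, is at most
\[
\delta^{\tau_j}\Big(\ell\,c_d(\{j\})\Phi+2P\bar c\,\1[\text{lapsed}]\Big)
\overset{\eqref{eq:ell}}{\le}
\delta^{\tau_j}\ell\,c_d(\{j\})\Big(\Phi+\rho\,\1[\text{lapsed}]\Big).
\]
By Lemma~\ref{lem:exam}, its expectation is at most $\delta^{\tau_j}\ell\,c_d(\{j\})\Gamma$, which gives the first term of $G_d$. All these bounds are equalities under compliance. This proves \eqref{eq:reduce}.

\textbf{Step 3: No deviation is profitable.} Since $\E\hat Z_{b,d}=\E Z_{b-1,d}$ and $Z_{0,d}=0$, we have $\langle\delta^{-L}\hat Z_{b,d}\rangle=\langle Z_{b,d}\rangle$. Combining \eqref{eq:reduce}, Lemma~\ref{lem:plans}(a) and \eqref{eq:tele},
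\[
\langle U_b\rangle
\le\big\langle D(g_{b,d}-y_{b,d})+G_d-\delta^{-L}\hat Z_{b,d}\big\rangle
=\langle D'v_d-\Delta_{b,d}\rangle
=\frac{v_d}{1-\delta},
\]
with equality if $d$ complies. Hence \name{} is a Nash equilibrium with payoff $v$. Lemma~\ref{lem:seq} turns it into a sequential equilibrium.

\textbf{Step 4: Number of observations.} Observation occurs in at most $Nm+L-T=O(k)$ periods of a block. Since $\delta^L\le e^{-\zeta/4}$, we obtain $\mB=O(k)/(1-\delta^L)=O(\log\frac1{1-\delta})$.
\end{proof}

\section{Hardness Results and Robustness Guarantees}

\subsection{Hardness: Some Observation Is Unavoidable}

\begin{theorem}[Hardness]\label{thm:hard}
Suppose that there are no free signals. Suppose also that each player $i$ has an action $a_i^\circ$ that beats each of his other actions by at least $\varphi>0$ against every $a_{-i}$. In a Nash equilibrium, let $Q=(1-\delta)\sum_t\delta^t\Pr\{a_t\ne a^\circ\}$. Then $\mB\ge\varphi Q/(N(1+\bar c))$. Moreover, $Q=0$ if $\underline c>1/(1-\delta)$.
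\end{theorem}

\begin{proof}
Let player $i$ play $a_i^\circ$ in period $t$ and continue as though he had played his prescribed action. Later play is unchanged unless someone observes him in period $t$. The equilibrium condition therefore gives
\[
\varphi\Pr\{a_{t,i}\ne a_i^\circ\}\le\frac{1+\bar c}{1-\delta}\Pr\{S_{t,j}\neq\emptyset\text{ for some }j\}.
\]
Multiply by $(1-\delta)\delta^t$ and sum over $t$ and $i$ to obtain the first claim. If $\underline c>1/(1-\delta)$, one observation makes the continuation payoff negative, while never observing again keeps it nonnegative. So $\mB=0$, and hence $Q=0$.
\end{proof}

In the prisoner's dilemma, a payoff $v\in V^*$ requires $Q\ge v_i-u_i(a^\circ)>0$. It therefore requires $\mB=\Omega(1)$ for fixed costs, and it cannot be attained if $\underline c>1/(1-\delta)$.

\subsection{Robustness to Costs That Grow with Patience}

\begin{theorem}[Large Costs]\label{thm:large}
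Fix $u$, signals satisfying Assumption~\ref{as:signal}, a payoff $v\in V^*$ and $R\ge1$. There are $\delta_0<1$ and $\eta>0$ such that the conclusion of Theorem~\ref{thm:main} holds for every $\delta\in[\delta_0,1)$ and all costs that satisfy Assumption~\ref{as:cost} and
\[
\bar c\le R\,\underline c,\qquad \bar c\,(1-\delta)\log\tfrac1{1-\delta}\le\eta.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:plans} and~\ref{lem:exam} do not involve the costs, and $C_0$ in \eqref{eq:ell} can be chosen to depend on them only through $R$. The scale of the costs matters only in \eqref{eq:err}. That bound holds for suitable $\delta_0$ and $\eta$, since $k/T=O((1-\delta)\log\frac1{1-\delta})$.
\end{proof}

\section{Conclusion and Future Research}

Secret and costly observation supports the folk theorem by itself. Rare audits provide the incentives to cooperate, and a chain of exams provides the incentives to audit.

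Three questions remain. First, we do not know whether $\mB=O(1)$ is attainable in general. Second, Assumption~\ref{as:signal} excludes free signals that rule out some actions with certainty. Third, the equilibrium relies on exact indifference, and it would be interesting to know whether it survives small private payoff shocks.

\appendix

\section{Equilibria of the Auxiliary Game (Lemma~\ref{lem:plans})}\label{app:plans}

For a profile $\alpha$ and a window $W$, define
\[
z_i(W)=u_i(\alpha)-\frac{\sum_{t\in W}\delta^tu_i(a_{t,i},\alpha_{-i})}{\sum_{t\in W}\delta^t}\in[-1,1].
\]
If $j\ne d$, then $W_j$ is independent of the main-phase actions and equals $W$ with probability $\frac1D\sum_{t\in W}\delta^t$. In each period, $a_{t,-d}$ has law $\alpha_{-d}$ independently of the past and of $a_{t,d}$. Hence, for $j\neq d$,
\begin{equation}\label{eq:unbiased}
\E z_d(W_j)=u_d(\alpha)-\E\bar u_d,
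\qquad
\E z_i(W_j)=0\quad\text{for }i\ne d.
\end{equation}

For each unit vector $\lambda$, we build a plan that satisfies (a) and, for every record,
\begin{equation}\label{eq:margin}
\lambda\cdot(y-g+v)\le-2\eps,\qquad\|y-g+v\|\le C_\lambda.
\end{equation}
Its profile $\alpha$ and the constant $C_\lambda\ge1$ will depend only on $u$, $v$, $\eps$ and $\lambda$. This plan satisfies the first inequality of (b) for all unit vectors within distance $\eps/C_\lambda$ of $\lambda$. By compactness of the sphere, finitely many plans then suffice, and we let $C$ be the largest of their constants. Below, $\mathbf e_i$ is the $i$th coordinate vector.

\textbf{Case 1: $\lambda=\pm\mathbf e_i$.} Player $i$ is exempt. Choose $\alpha_{-i}$ of full support and a pure best reply $\alpha_i$ such that $\lambda\cdot u(\alpha)>\lambda\cdot v+10\eps$. By \eqref{eq:eps}, this can be done by perturbing $i$'s favorite profile if $\lambda=\mathbf e_i$, and a minmax profile if $\lambda=-\mathbf e_i$.

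For $j\ne i$, let $f_{ij}=1$ with probability $\frac12+\frac14z_j(W_i)$, and let $y_j=4f_{ij}-2$. Let $y_i=0$ and $g=u(\alpha)$. Property (a) follows from \eqref{eq:unbiased} if $d\ne i$, and from the best-reply property if $d=i$. Since $\lambda\cdot y=0$, \eqref{eq:margin} holds.

In the remaining cases nobody is exempt. By \eqref{eq:eps}, we can choose a full-support $\alpha$ with $\lambda\cdot u(\alpha)>\lambda\cdot v+10\eps$.

\textbf{Case 2: $N\ge3$ and $\lambda$ has at least two nonzero coordinates.} For each $i$, choose a payer $n(i)\ne i$ with $\lambda_{n(i)}\ne0$, and an auditor $j(i)\notin\{i,n(i)\}$. Let $f_{j(i)i}=1$ with probability $\frac12+\frac14z_i(W_{j(i)})$, and set
\[
y=\sum_i\big(4f_{j(i)i}-2\big)\Big(\mathbf e_i-\frac{\lambda_i}{\lambda_{n(i)}}\mathbf e_{n(i)}\Big),
\qquad g=u(\alpha).
\]
If $n(i)=d$, then both $i$ and $j(i)$ comply, so the $i$th term has mean zero by \eqref{eq:unbiased}. The only other term in $y_d$ is $4f_{j(d)d}-2$, which has mean $u_d(\alpha)-\E\bar u_d$. This gives (a) with equality. Again $\lambda\cdot y=0$, so \eqref{eq:margin} holds.

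\textbf{Case 3: $N=2$ and $\lambda_1\lambda_2\ne0$.} For $\{i,j\}=\{1,2\}$, define
\[
\chi_i=\1[|z_i(W_j)|>\eps],\qquad \bar\chi_i=\1[|z_i(W)|>\eps\text{ for some window }W],
\]
where $W_j$ is the window that $j$ announced. Player $i$ knows both bits, and $\chi_i\le\bar\chi_i$.

Let $\omega_i$ be the probability that $\bar\chi_i=1$ when $i$ complies. In that case $z_i(W)$ is a centered weighted average of $m$ independent variables in $[0,1]$, with weights at most $2/m$. Hoeffding's inequality and a union bound give $\omega_i\le2^{k+1}e^{-\eps^2m}\le2^{k+1}e^{-k}$. This is at most $\eps$ for $\delta$ near $1$.

Let $f_{ij}=1$ with probability $\eps+\frac12(\bar\chi_i-\chi_i)$, and set
\[
y_j=z_j(W_i)-\frac{\chi_i+2f_{ij}}{\lambda_j},
\qquad
g_j=u_j(\alpha)-\frac{2\eps+\omega_i}{\lambda_j}.
\]
The transfer is a function of the record. Suppose that $d=j$. Given everything before the flags, $\chi_i+2f_{ij}$ has mean $2\eps+\bar\chi_i$, whichever window $d$ announced. Its unconditional mean is therefore $2\eps+\omega_i$. Together with \eqref{eq:unbiased}, this gives (a) with equality.

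Finally, $\lambda_jz_j(W_i)\le\eps+\chi_j$ for both $j$. Summing gives $\lambda\cdot y\le2\eps$ for every record. Also $\lambda\cdot g\ge\lambda\cdot u(\alpha)-6\eps>\lambda\cdot v+4\eps$. Hence \eqref{eq:margin} holds. \qed

\section{Exams Enforce Duties (Lemma~\ref{lem:exam})}\label{app:exam}

A complying player passes exactly when $q\ne p_d$. His expected score is therefore $\Gamma$, by \eqref{eq:pi}. For the inequality, we may assume that $d$ uses a pure strategy. Fix an exam given by $i\ne d$, and write $h=h_{di}$.

\subsection{A Lapse Leaves the Checksum Uncertain}\label{app:lapse}

In this subsection, periods are numbered from the start of the game. The opponents of $d$ ignore their signals and cannot see whom he observes. So the law of their actions in period $t$, given all past actions and $d$'s private history, is a kernel $K_t(a_{t,-d}\mid a_{<t})$ that depends on past actions only. It has the following form.
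\begin{itemize}
\item In a main phase, $K_t$ is the profile $\alpha_{-d}$ of the current plan.
\item In an announcement period, $K_t$ does not depend on the past. Indeed, no earlier action depends on the window drawn. The weight $\delta^{mw}$ factors over the binary digits of $w$, so these digits are independent. Digit $n$ equals $1$ with probability $\delta^{m2^n}/(1+\delta^{m2^n})\in[\frac13,\frac12]$.
\item In a table, $K_t$ depends only on earlier actions in that table. In $d$'s own table, it does not depend on the past.
\item In a flag period, each profile of the opponents' bits has probability at least $\eps^N$, whatever the past.
\item In an answer period, each such profile has probability at least $16^{-N}$, whatever the past actions. Indeed, the checksums and readings are functions of past actions. The columns $p_j$ are uniform, mutually independent and independent of past actions. So the bound follows from \eqref{eq:cycle}, even when $d$ is the examiner.
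\end{itemize}
It follows that there is $\gamma\in(0,\xi]$, depending only on $u$, $v$, $\eps$ and $\xi$, such that $K_t\ge\gamma$ in open periods and in the last row of $d$'s table. We choose $\gamma$ so that this also holds in main phases, for every profile in which an exempt opponent plays his prescribed action. Put
\[
\rho=\min\Big\{\tfrac14,\ \gamma^{3N+2}/\max_j|A_j|\Big\},
\]
and note that $\rho\le\xi$.

Fix a view $\mV_0$ of $d$ at the start of the exam that has positive probability and in which he has lapsed. Let $o$ be the first covered period in which he did not observe $i$. Both the covered periods and $o$ are determined by $\mV_0$.

A \emph{path} lists all action profiles and all signals of $d$ before the exam. A path that is consistent with $\mV_0$ has probability
\[
\prod_tK_t(a_{t,-d}\mid a_{<t})\,\Pi_d(s_{t,d}\mid a_t).
\]
Group these paths into classes whose members differ only in $a_{o,i}$. Period $o$ lies in the current block, or after the flags of the previous block. So changing $a_{o,i}$ changes no plan revealed so far, and the changed path is again consistent with $\mV_0$.

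By the list above, the change affects only the two factors of period $o$ and the kernels of the later flag and answer periods. There are at most $3N$ such periods before the exam. In a class of positive probability, each of these at most $3N+2$ factors lies in $[\gamma,1]$. Hence every member of the class has conditional probability at least $\gamma^{3N+2}/|A_i|\ge\rho$. The checksum takes both values within each class. We conclude that
\begin{equation}\label{eq:bias}
\text{after a lapse, the bias of $h$ given $\mV_0$ is at most $1-\rho$.}
\end{equation}

\subsection{The Posterior at the End of the Table}

Let $\mV$ be $d$'s view just before the answer period, and let $\mV_0$ be its part before the exam. For a period $t$ of the table, let $\Lambda_t(B)$ be the probability of what $d$ saw in that period, given that $i$ sent bit $B$ and holding $d$'s realized moves fixed. This averages over $i$'s action within its class and over the other opponents' actions, all of which are drawn afresh.

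If $d$ did not observe $i$ in period $t$, Assumption~\ref{as:signal} gives $\Lambda_t(0)/\Lambda_t(1)\in[\xi,1/\xi]$. Let $n_p$ be the number of such periods in column $p$. Then
\begin{equation}\label{eq:beta}
\beta_p:=\prod_{t\in\text{column }p}\frac{\Lambda_t(0)-\Lambda_t(1)}{\Lambda_t(0)+\Lambda_t(1)}
\qquad\text{satisfies}\qquad |\beta_p|\le(1-\rho)^{n_p}.
\end{equation}

The examiner's draws are independent of everything before the exam. Given $(x,\theta,q)$, the columns are independent, and column $p$ is uniform among the bit strings of parity $x_p$. The sum of $\prod_t\Lambda_t$ over these strings is proportional to $1+(-1)^{x_p}\beta_p$. By Bayes' rule,
\begin{equation}\label{eq:posterior}
\Pr\{h,x,\theta,q\mid\mV\}\ \propto\ \Pr\{h\mid\mV_0\}\,\Pr\{x,\theta,q\}\prod_{p=1}^{16}\big(1+(-1)^{x_p}\beta_p\big).
\end{equation}

Call a column \emph{studied} if $d$ observed $i$ in all but at most $\sqrt\ell$ of its first $\ell-1$ periods. Let $\mC$ be the set of studied columns. Each of them contributes at least $1-o(1)$ to the cost term of $\Phi$. The set $\mC$ is determined before the last row, so it is independent of $q$.

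Define the \emph{reduced posterior} by deleting from \eqref{eq:posterior} the factors with $p\notin\mC$. By \eqref{eq:beta}, each deleted factor is within $(1-\rho)^{\sqrt\ell}=o(1)$ of $1$. So the two posteriors are $o(1)$ apart in total variation. Under the reduced posterior, $h$ is independent of $(x,\theta,q)$. Moreover, the law of $(\theta,q)$ given $(x_p)_{p\in\mC}$ is the same as under the prior.

We need three facts about the prior, all immediate from \eqref{eq:plant}.
\begin{enumerate}
\item[(F1)] Each $x_p$ is uniform and independent of $(\theta,q)$.
\item[(F2)] For each $p$, the bits $x_p$ and $x_{p+1}$ are uniform, and $x_p$, $x_{p+1}$, $q$ are independent.
\item[(F3)] For $1\le p<p'\le16$, we have $x_p\oplus x_{p'}=(p'-p)\theta\oplus\1[p\le q<p']$.
\end{enumerate}

\subsection{Bounding the Score}

We claim that, for $\delta$ near $1$ and every view $\mV$ of positive probability,
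\begin{equation}\label{eq:pointwise}
\E[\Phi\mid\mV]+\rho\,\1[\text{lapsed}]\le
\begin{cases}
8\Pr\{q\ne p\mid\mV\}-\kappa_p&\text{if }\mC=\{p,p+1\},\\
\Gamma&\text{if $\mC$ is not a cyclically adjacent pair.}
\end{cases}
\end{equation}
Since $\mC$ is independent of $q$, the right side has expectation $\Gamma$ by \eqref{eq:pi}. So \eqref{eq:pointwise} implies the lemma.

\textbf{Case 1: $\mC$ is not an adjacent pair.} There are three possibilities.
\begin{itemize}
\item If $|\mC|\ge3$, then $\Phi\le8-3+o(1)$.
\item If $|\mC|\le1$, then $\theta$ is uniform under the reduced posterior by (F1). So $\E[\Phi\mid\mV]\le4+o(1)$.
\item Otherwise $\mC=\{p,p'\}$ with $2\le p'-p\le14$. If $p'-p$ is even, then $(x_p,x_{p'})$ is independent of $\theta$ by (F1) and (F3). If $p'-p$ is odd, it lies between $3$ and $13$. The pair then reveals only $\theta\oplus\1[p\le q<p']$, and this indicator has mean $(p'-p)/16+o(1)$. In both situations $d$ passes with probability at most $\frac{13}{16}+o(1)$. So $\E[\Phi\mid\mV]\le6.5-2+o(1)$.
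\end{itemize}
Thus $\E[\Phi\mid\mV]\le5+o(1)$. Since $\rho\le\frac14$ and $\Gamma=5.5+o(1)$, \eqref{eq:pointwise} follows.

\textbf{Case 2: $\mC=\{p,p+1\}$.} By (F2), the variables $h$, $x_p$, $x_{p+1}$, $q$ are independent under the reduced posterior. The two parities have biases $|\beta_p|$ and $|\beta_{p+1}|$, and $q$ has law $\pi$. In particular $\Pr\{q\ne p\mid\mV\}=\frac{15}{16}+o(1)$, and the right side of \eqref{eq:pointwise} is $5.5+o(1)$. The passing answer is
\[
h\oplus\theta=h\oplus x_p\oplus x_{p+1}\oplus\1[p=16]\oplus\1[q=p].
\]

Suppose first that $d$ has not lapsed and observed $i$ throughout both columns. Then he knows $h$, $x_p$ and $x_{p+1}$. Since $\Pr\{q\ne p\mid\mV\}>\frac12$, he passes with probability at most $\Pr\{q\ne p\mid\mV\}$. His cost term is at least $\kappa_p$. So \eqref{eq:pointwise} holds.

Otherwise, \eqref{eq:bias} or \eqref{eq:beta} shows that one of $h$, $x_p$, $x_{p+1}$ has bias at most $1-\rho$ under the reduced posterior. The bias of a sum of independent bits is the product of their biases. So the passing answer has bias at most $\frac78(1-\rho)+o(1)$, and
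\[
\E[\Phi\mid\mV]\le8\Big(\frac12+\frac7{16}(1-\rho)\Big)-2+o(1)=5.5-3.5\rho+o(1).
\]
Since $\rho$ is a positive constant, \eqref{eq:pointwise} holds for $\delta$ near $1$. \qed

\section{From Nash to Sequential Equilibrium (Lemma~\ref{lem:seq})}\label{app:seq}

Call an information set of player $j$ \emph{loyal} if his own past moves have positive probability under his part of \name, given what he has seen. By perfect recall, \name{} defines a behavior strategy $\sigma_j$ on the loyal sets. A player who follows $\sigma_j$ stays at loyal sets, whatever the others do. A player who has left the loyal sets never returns to them.

\textbf{Every loyal set is reached under $\sigma$.} Free signals have full support and affect nobody's moves. So it suffices to check that, under $\sigma$, each observation prescribed to $j$ has full support given his earlier moves and observations.
\begin{itemize}
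\item In his window, he observes only non-exempt players, who play independent actions of full support.
\item In open periods and in the last row of his own table, the kernel of Appendix~\ref{app:lapse} with $d=j$ is positive.
\item In the table of $i\ne j$, he observes two adjacent columns. By (F2), these $2\ell$ actions are independent draws from $\mu_i$.
\end{itemize}

\textbf{Completing the strategies.} For $\eta\in(0,1)$, call a move \emph{$\eta$-mixed} if it equals $(1-\eta)\psi+\eta\cdot\mathrm{Uniform}$ for some distribution $\psi$. Consider the profiles in which every move is $\eta$-mixed and $\psi$ is given by $\sigma$ at the loyal sets. There are countably many information sets, each of them finite. These profiles therefore form a compact convex set in the product topology.

Under any such profile, every information set has positive probability. By discounting, the conditional payoff at an information set is continuous in the profile. It is also affine in the move made there. Consider the correspondence that chooses an optimal $\psi$ separately at each non-loyal set. It has a closed graph and nonempty convex values. Every such correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point \citep{Gli52}. Let $\sigma^\eta$ be one.

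All later information sets of a player who is at a non-loyal set are non-loyal. By the one-shot deviation principle, $\sigma^\eta$ is therefore optimal at each non-loyal set among all $\eta$-mixed continuation strategies.

Let $\eta\to0$ along a sequence on which all strategies and Bayesian beliefs converge, which exists by a diagonal argument. Call the limit profile $\sigma^*$. Its beliefs are consistent by construction. Every continuation strategy is a limit of $\eta$-mixed ones, so $\sigma^*$ is optimal at every non-loyal set.

On loyal sets $\sigma^*$ equals $\sigma$. Hence $\sigma^*_j$ and $\sigma_j$ produce the same play against any behavior of the others. It follows that $\sigma^*$ is a Nash equilibrium with the same distribution over plays as $\sigma$. Each loyal set has positive probability under $\sigma^*$. The limit beliefs there are thus the Bayesian ones, and the Nash property implies optimality. So $\sigma^*$, with the limit beliefs, is a sequential equilibrium. \qed

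\end{document}
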